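\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\textdef}[1]{\textnormal{\textsf{#1}}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\vco}{v_{\mathrm{co}}}
\newcommand{\WIN}{\textsc{Win}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\title{Parallel Repetition for GHZ-Supported Games\\ with Any Fixed Source of Entanglement}
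\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a parallel repetition theorem for entangled players in three-player
games whose questions are the solutions of $x_1+x_2+x_3=0$ in a finite abelian
group. The winning predicate is arbitrary. The players may share any number of
copies of any fixed tripartite state, together with unlimited GHZ states and
unlimited bipartite entanglement, and their measurements are unrestricted. If
the commuting-operator value of the game is $v<1$, then their probability of
winning $n$ parallel copies tends to $0$. So does their probability of winning
a $v+\epsilon$ fraction of the copies.

Exponential decay is now known for all classical games, for all two-player
entangled games, and for three-player entangled XOR games. For three entangled
players with GHZ questions and a general predicate we know of no earlier proof
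of any decay, even when the players share nothing but GHZ states. Our proof
gives no explicit rate, and it leaves open the case of an arbitrary tripartite
state chosen anew for each $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

A $k$-player game is played against a referee, who draws $k$ correlated
questions, hands one to each player, and tests the questions and answers with a
known predicate. The players cannot talk to each other during the game. How well
they can do depends on what they prepare in advance, which may be shared
randomness, a finite-dimensional entangled state, or a state on which they act
by commuting operators. The best winning probabilities in these three models are
the \textdef{classical}, \textdef{entangled} and \textdef{commuting-operator
values} of the game.

In the $n$-fold \textdef{parallel repetition}, the referee runs $n$ independent
copies at once and accepts if all of them are won. Each player sees all $n$ of
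their questions before answering, and may make a single joint measurement that
depends on all of them. It is therefore not obvious that repetition reduces the
value at all. Table~\ref{table:known} lists some of what is known.

\begin{table}[h]
\centering
\begin{tabular}{l | c c}
 & Classical & Entangled\\
\hline
Two players & $e^{-\Omega(n)}$~\cite{Raz98} & $e^{-\Omega(n)}$~\cite{OpenAI26,Jain26}\\
$k$ players, independent questions & $e^{-\Omega(n)}$~\cite{CWY15} & $e^{-\Omega(n)}$~\cite{CWY15}\\
Three players, XOR predicate & $e^{-\Omega(n)}$~\cite{BM26} & $e^{-\Omega(n)}$~\cite{ZWH26}\\
Three players, GHZ questions, any predicate & $e^{-\Omega(n)}$~\cite{Gem26} & $O(1)$ (trivial)
\end{tabular}
\caption{Earlier upper bounds on the value of $n$ copies of a game whose value in
the same model is less than $1$. The entangled XOR entry follows from the decay
of the bias proved in~\cite{ZWH26}.}
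\label{table:known}
\end{table}

For classical players, Verbitsky~\cite{Ver96} showed that the value always tends
to $0$, and exponential decay was recently proved for every
game~\cite{Gem26} (see Mittal's exposition~\cite{Mit26}). Both proofs use the
fact that a classical strategy assigns answers to all questions simultaneously.
An entangled strategy does not. For three or more entangled players, the results
in the table rely instead on independence of the questions or on the algebraic
form of an XOR predicate.

\subsection{GHZ-Supported Games}

Call a three-player game \textdef{GHZ-supported} if the support of its question
distribution is
\[
 \cQ=\{(q_1,q_2,q_3)\in H^3:\ q_1+q_2+q_3=0\}
\]
for a finite abelian group $H$. With $H=\mathbb F_2$ these are the questions of
the GHZ game, and with $H=\mathbb F_2^d$ they are the questions of the linearity
test. Any two questions determine the third. For this reason Dinur, Harsha,
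Venkat and Yuen~\cite{DHVY17} proposed this distribution as the test case for
multi-player parallel repetition. In the classical setting, Holmgren and
Raz~\cite{HR20} proved polynomial decay for the GHZ game, Braverman, Khot and
Minzer~\cite{BKM23} proved exponential decay, and Liu, Lovett and
Mittal~\cite{LLM26} proved stretched-exponential decay for arbitrary predicates,
all before the general theorem of~\cite{Gem26}.

These bounds do not carry over to entangled players. Three players who share $n$
GHZ states win $n$ copies of the GHZ game with certainty.

We consider players who draw their entanglement from a \textdef{source}, which
is an arbitrary fixed tripartite state $\sigma$. They may take as many copies of
$\sigma$ as they like, with no bound in terms of $n$. They may also share any
state of the form $\sum_s\alpha_s|s,s,s\rangle$, and each pair of players may
share any bipartite state. These additional states may depend on $n$ in any way.
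Games with unlimited copies of a fixed state were studied by Qin and
Yao~\cite{QY21}. Even when $\sigma$ is trivial, our model contains all tripartite
qubit stabilizer states~\cite{BFG06}, as well as the Schmidt states and
clique-wise entanglement that Bri\"et, Buhrman, Lee and Vidick~\cite{BBLV13}
analyzed for XOR games.

Let $\cG$ be GHZ-supported, with commuting-operator value $\vco(\cG)$. We prove
(Theorem~\ref{thm:main}) that for every source and every $\epsilon>0$,
\[
 \Pr\big[\text{the players win at least $(\vco(\cG)+\epsilon)n$ of the $n$ copies}\big]\longrightarrow 0,
\]
uniformly over their strategies. The threshold $\vco(\cG)$ cannot be lowered below
the entangled value, since $\sigma$ may be a nearly optimal state for one copy.

This falls short of a full entangled parallel repetition theorem in three
respects. The convergence is not shown to be uniform in $\sigma$. The threshold
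is the commuting-operator value, which can exceed the entangled value. And we
obtain no explicit rate.

\section{Technical Overview}

As in Raz's proof~\cite{Raz98}, we fix the questions and answers in a few
coordinates and show that most other coordinates remain hard. For player $i$
with input $x\in H^n$, the event of giving the fixed answers is an operator
$K^i(x)$. It splits as $\sum_aM^{i,j}_a(x)$ according to the answer $a$ in a new
coordinate $j$. If $K^i(x)$ did not depend on the $j^{th}$ entry of $x$, we could
absorb it into the shared state and obtain a strategy for a single copy. We
remove this dependence in three steps.
\begin{enumerate}
\item We expand the operators into Fourier coefficients and matrix blocks, and
show that the terms that matter form a graph of bounded degree.
\item For a typical $j$, we cancel the dependence on the $j^{th}$ entry inside
almost every bounded ball of this graph, by multiplying with phases that leave
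the shared state unchanged.
\item We assemble these local choices of phases into one commuting-operator
strategy.
\end{enumerate}
Discarding small Fourier coefficients, and finding a coordinate that is not
determined by the remaining linear constraints, are techniques that Holmgren and
Raz~\cite{HR20} used for classical strategies. There the constraints are few and
define one large affine subspace. Here they can be exponentially many.

\paragraph{Decomposition Into Sparse Graphs}
The shared state is a superposition of states $\varphi_v$, where the label $v$ is
visible to all three players and $\varphi_v$ holds no further information that is
common to all three. We show that in such a state a rare event is unlikely to be
seen by all three players at once. Consequently, for each label $v$, only
boundedly many pairs of a new label $u$ and a character $\gamma$ contribute
noticeably to the players' statistics. The proof combines tensorization of
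maximal correlation~\cite{Wit75,Bei13} with hypercontractivity. For a network of
bipartite states, an inequality of this kind is the quantum Finner inequality
of~\cite{RWB19}.

\paragraph{Local Consistency of Phases}
Different labels have different large characters, and together these may span
the whole dual group. The players cannot measure $v$ in advance, because their
answers may depend on interference between labels. Instead we hold the other
questions in superposition. In the Fourier basis they form one more GHZ register.
If $\theta$ assigns a character of $H$ to each value $z$ of the label and this
register, then player $i$ may multiply by $\theta(z)(q_i)$, and the three phases
cancel because $q_1+q_2+q_3=0$. We want these phases to remove the dependence of
$K^i$ on $q_i$. This is a system of equations of the form
$\theta(z')-\theta(z)=\chi$. It may have no solution, but for typical $j$ it is
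solvable on almost every bounded ball.

\paragraph{Conditioning Preserves Hardness}
A bounded product of sparse operators, started at $z$, only looks at $\theta$
near $z$. We can therefore average it over the local solutions. These averages
are consistent with one another, like the pseudo-expectations of
Grigoriev~\cite{Gri01} and Schoenebeck~\cite{Sch08} for linear equations. We show
that in the limit they define a positive functional, by moving the root of the
ball as in the mass transport principle~\cite{AL07}. The GNS construction then
gives the single-copy strategy. This is where the commuting-operator model
enters.

\section{Preliminaries}

Standard inequalities are stated in Appendix~\ref{sec:standard}.

\subsection{Linear Algebra}

Hilbert spaces are finite-dimensional, except in commuting-operator strategies.
Inner products are linear in the second argument, and identity tensor factors
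are omitted. An \textdef{effect} is an operator $E$ with $0\le E\le1$. We write
$|X|=(X^\dagger X)^{1/2}$. The character group $\widehat H$ of $H$ is written
additively, so that $(\chi+\chi')(h)=\chi(h)\chi'(h)$.

\subsection{Multi-Player Games}

\begin{definition}[GHZ-Supported Games]
A \textdef{GHZ-supported game} is a tuple $\cG=(H,A,\mu,W)$, where $H$ is a finite
abelian group, $A$ is a finite answer set, $\mu$ is a distribution with support
exactly $\cQ$, and $W:\cQ\times A^3\to\{0,1\}$.
\end{definition}

\begin{definition}[Commuting-Operator Value]
A \textdef{commuting-operator correlation} is a function
\[
 c(q,a)=\ip{\xi}{N^1_{q_1,a_1}N^2_{q_2,a_2}N^3_{q_3,a_3}\xi},
\]
where $\xi$ is a unit vector in a Hilbert space, the operators $N^i_{h,a}\ge0$
satisfy $\sum_aN^i_{h,a}=1$, and operators with different $i$ commute. The value
$\vco(\cG)$ is the supremum of $\sum_{q,a}\mu(q)W(q,a)c(q,a)$ over all such $c$.
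\end{definition}

A \textdef{strategy for $\cG^n$} consists of a tripartite state and, for each
player and each input $x\in H^n$, a POVM on that player's tensor factor with
outcomes in $A^n$. The questions are drawn from $\mu^n$. We write $\WIN_j$ for the
event that $W$ accepts in coordinate $j$.

\subsection{Sources of Entanglement}

A \textdef{source} is a tripartite unit vector $\sigma$. Mixed sources are covered
by giving a purification to one player.

\begin{definition}[$\sigma$-States]
A \textdef{$\sigma$-state} is a tensor product of any number of copies of
$\sigma$, a state $\sum_s\alpha_s|s,s,s\rangle$ of any dimension, and three pure
bipartite states of any dimension, one for each pair of players.
\end{definition}

\begin{definition}
A tripartite vector $\varphi$ is \textdef{decomposable} if there are projections
$P_1,P_2,P_3$ on the three players' spaces with
$P_1\varphi=P_2\varphi=P_3\varphi\notin\{0,\varphi\}$.
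\end{definition}

In that case $\varphi=P_1P_2P_3\varphi+(1-P_1)(1-P_2)(1-P_3)\varphi$, and the two
summands have orthogonal supports for each player. By repeating this we write
$\sigma$ as a linear combination of finitely many indecomposable unit vectors with
orthogonal supports for each player. We fix these vectors and call them the
\textdef{components} of $\sigma$.

A \textdef{fiber} is a tensor product of three bipartite states and any number of
components, with repetitions allowed. For fibers and their factors we always cut
each player's space down to the support of the marginal, so the marginals are
invertible. Expanding the tensor product gives the following normal form.

\begin{fact}\label{fact:normal}
Every $\sigma$-state can be written as $\psi=\sum_{v\in V}\sqrt{\pi_v}\,\varphi_v$,
where $\pi$ is a positive probability distribution on a finite set $V$, the
support of player $i$'s marginal is $\bigoplus_v\cH_{i,v}$, and each
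$\varphi_v\in\cH_{1,v}\otimes\cH_{2,v}\otimes\cH_{3,v}$ is a fiber.
\end{fact}

Compressing a measurement to the support of a marginal does not change its
statistics. So we take $\bigoplus_v\cH_{i,v}$ to be the whole space of player $i$.

\section{Key Lemmas}

This section has two purposes. We show that in a fiber the three players rarely
agree on a rare event, and we give a condition under which unnormalized
measurements define a strategy.

For an invertible density matrix $\rho$, define an inner product on operators by
\[
 \ip XY_\rho=\Tr(\rho^{1/2}X^\dagger\rho^{1/2}Y).
\]
We call $\ip1X_\rho=\Tr(\rho X)$ the \textdef{mean} of $X$. Positive operators have
nonnegative inner product, and so an effect $E$ of mean $p$ has
$\|E\|_\rho^2\le\ip1E_\rho=p$.

Let $\varphi$ be a tripartite unit vector with invertible marginals $\rho_i$. For an
operator $Y$ on the joint space of players $2$ and $3$, put
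\[
 \Phi(Y)=\rho_1^{-1/2}\,\Tr_{23}(Y\varphi\varphi^\dagger)\,\rho_1^{-1/2},
 \qquad\text{so that}\qquad
 \ip{\varphi}{(X^\dagger\otimes Y)\varphi}=\ip{X}{\Phi(Y)}_{\rho_1}.
\]
For $i\in\{2,3\}$, let $\Phi_i$ be the restriction of $\Phi$ to player $i$'s
operators. Its adjoint $\Phi_i^*$ is given by the same formula with players $1$ and
$i$ exchanged. All of these maps are positive and unital. Hence
$T_i=\Phi_i\Phi_i^*$ does not increase the operator norm of self-adjoint
operators, and its eigenvalues are at most $1$. So $\Phi_i$ is a contraction for the
inner products above. Both $\Phi_i$ and $\Phi_i^*$ preserve means. Let
$\lambda(\varphi)\le1$ be the norm of $\Phi_2^*\Phi_3$ on operators of mean zero.

\begin{lemma}\label{lemma:gap}
If $\varphi$ is indecomposable then $\lambda(\varphi)<1$. If $\varphi$ is shared by only
two of the players then $\lambda(\varphi)=0$.
\end{lemma}
\begin{proof}
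In the second case $\Phi_2^*\Phi_3$ factors through a one-dimensional space. Since it
is unital and preserves means, it vanishes on operators of mean zero.

Now suppose $\lambda(\varphi)=1$. Then there are mean-zero operators $X,Y,Z$ of norm
$1$ with $X=\Phi_2Y=\Phi_3Z$. It follows that $\|\Phi_i^*X\|_{\rho_i}=1$, so
$T_2X=T_3X=X$. Passing to the real or imaginary part, we may assume that $X$ is
self-adjoint and not a scalar.

If $T_i$ fixes a self-adjoint $F$, then $T_i(F^2)\ge F^2$ by Kadison's inequality.
Both sides have the same mean, so they are equal. The self-adjoint fixed points
are thus closed under $(F,F')\mapsto FF'+F'F$, and include all real polynomials in
$X$. So $T_2$ and $T_3$ both fix some projection $P\ne0,1$.

Let $E_i=\Phi_i^*P$. This is an effect with $\Phi_iE_i=P$. The positive operator
$\Phi(E_2\otimes(1-E_3))$ is at most $P$ and at most $1-P$, so it is zero. Hence
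$E_2(1-E_3)\varphi=0$, and likewise $(1-E_2)E_3\varphi=0$. Therefore
\[
 E_2\varphi=E_2E_3\varphi=E_3\varphi .
\]
This gives $E_i^2\varphi=E_i\varphi$, so each $E_i$ is a projection. Also
$E_2\rho_2=\Tr_{13}(E_3\varphi\varphi^\dagger)$ is self-adjoint, so $E_2$ commutes with
$\rho_2$. Consequently
\[
 \ip{\varphi}{P(1-E_2)\varphi}=\ip{E_2}{1-E_2}_{\rho_2}=0,
\]
and in the same way $\ip{\varphi}{(1-P)E_2\varphi}=0$. Thus
$P\varphi=E_2\varphi=E_3\varphi$, and $\varphi$ is decomposable.
\end{proof}

\begin{lemma}\label{lemma:agreement}
For every source there is a non-decreasing function $g$, with $g(p)\to0$ as
$p\to0$, such that the following holds. If $\varphi$ is a fiber and $P_i$ is a
projection of mean $p_i$ on player $i$'s space, then
\[
 \ip{\varphi}{P_1P_2P_3\varphi}\le g(p_2)\cdot(p_1+p_2+p_3).
\]
\end{lemma}
\begin{proof}
Let $F=\Phi(P_2\otimes P_3)$. The left side equals
$\ip{P_1}{F}_{\rho_1}\le\sqrt{p_1}\,\|F\|_{\rho_1}$. Since $0\le F\le\Phi_iP_i$ for
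$i=2,3$,
\[
 \|F\|_{\rho_1}^2\le\ip{\Phi_2P_2}{\Phi_3P_3}_{\rho_1}=\ip{P_2}{NP_3}_{\rho_2},
 \qquad N=\Phi_2^*\Phi_3.
\]
The inner products and the map $N$ are tensor products over the factors of
$\varphi$. Split the operators on each factor into scalars and operators of mean
zero. This gives an orthogonal decomposition $X=\sum_SX_S$, where $S$ is the set of
factors on which the mean-zero part is taken. The map $N$ respects this
decomposition. By Lemma~\ref{lemma:gap}, it vanishes on the part $S$ if $S$ contains
one of the three bipartite states. Otherwise its norm there is at most
$\lambda^{|S|}$, where $\lambda\in(0,1)$ depends only on $\sigma$.

Let $E$ be obtained from $P_2$ by taking the mean over the three bipartite
factors. It is an effect of mean $p_2$. Write $E^{\le d}=\sum_{|S|\le d}E_S$. By
Lemma~\ref{lemma:level}, for every $d$,
\[
 \ip{P_2}{NP_3}_{\rho_2}=\ip{E}{NP_3}_{\rho_2}
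 \le\big(\|E^{\le d}\|_{\rho_2}+\lambda^d\sqrt{p_2}\big)\sqrt{p_3}
 \le\big(C^dp_2^{1/4}+\lambda^d\big)\sqrt{p_2p_3}.
\]
Since $p_1^{1/2}p_2^{1/4}p_3^{1/4}\le p_1+p_2+p_3$, we may take
$g(p)=\inf_d(C^dp^{1/4}+\lambda^d)^{1/2}$.
\end{proof}

\begin{corollary}\label{cor:light}
For every source there is a function $\zeta$, with $\zeta(\eta)\to0$ as $\eta\to0$,
such that the following holds. Let $\varphi$ be a fiber. For each $i$ let
$\{X_i(e)\}_e$ be linear maps defined on player $i$'s space, with
$\sum_eX_i(e)^\dagger X_i(e)\le1$. Put
$\alpha(e)=\ip{\varphi}{|X_1(e)|\,|X_2(e)|\,|X_3(e)|\,\varphi}$. Then
\[
 \sum_e\alpha(e)\le1
 \qquad\text{and}\qquad
 \sum_{e:\ \|X_2(e)\varphi\|<\eta}\alpha(e)\le\zeta(\eta).
\]
\end{corollary}
\begin{proof}
For $i\ne i'$, Cauchy--Schwarz gives
$\sum_e\ip{\varphi}{|X_i(e)|\,|X_{i'}(e)|\,\varphi}\le1$. This implies the first bound.
For $\delta>0$ and $a,b,c\in[0,1]$ we have
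\[
 abc\le\delta(ab+bc+ca)+1_{a>\delta}1_{b>\delta}1_{c>\delta}.
\]
Apply this to the three commuting operators $|X_i(e)|$. The spectral projection of
$|X_i(e)|$ above $\delta$ has mean at most $\|X_i(e)\varphi\|^2/\delta^2$. By
Lemma~\ref{lemma:agreement}, the second sum is at most
$3\delta+3\delta^{-2}g(\eta^2/\delta^2)$. Let $\zeta(\eta)$ be the infimum over $\delta$.
\end{proof}

\begin{lemma}\label{lemma:normalize}
Let $\Omega$ be a vector in a Hilbert space, and let $X^i_{h,a}$ be bounded positive
operators that commute for different $i$. Suppose that for each $i$ the vector
$\sum_aX^i_{h,a}\Omega$ does not depend on $h$. Then
$\ip{\Omega}{X^1_{q_1,a_1}X^2_{q_2,a_2}X^3_{q_3,a_3}\Omega}$ is a nonnegative multiple
of a commuting-operator correlation.
\end{lemma}
\begin{proof}
Let $\mathcal A_i$ be the von Neumann algebra generated by player $i$'s operators,
and let $\Pi_i\in\mathcal A_i$ be the projection onto the closure of
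$\mathcal A_i'\Omega$. Then $\Pi_i\Omega=\Omega$, and every $Y\in\mathcal A_i$ with $Y\Omega=0$
has $Y\Pi_i=0$. So $K_i=\sum_a\Pi_iX^i_{h,a}\Pi_i$ does not depend on $h$.

By Fact~\ref{fact:douglas}, $\Pi_iX^i_{h,a}\Pi_i=K_i^{1/2}N^i_{h,a}K_i^{1/2}$ for positive
operators $N^i_{h,a}\in\mathcal A_i$ whose sum over $a$ is the support projection of
$K_i$. Add the complementary projection to one of them. Now the vector
$\xi=K_1^{1/2}K_2^{1/2}K_3^{1/2}\Omega$ satisfies
\[
 \ip{\xi}{N^1_{q_1,a_1}N^2_{q_2,a_2}N^3_{q_3,a_3}\xi}
 =\ip{\Omega}{X^1_{q_1,a_1}X^2_{q_2,a_2}X^3_{q_3,a_3}\Omega},
\]
so the multiple is $\|\xi\|^2$.
\end{proof}

\section{Decomposition Into Sparse Graphs}

In this section we show that the statistics of one coordinate are carried by a
graph of bounded degree. From now on $\sigma$, $H$ and $A$ are fixed, and constants
may depend on them.

\begin{definition}
An \textdef{instance} on $n$ coordinates consists of a $\sigma$-state $\psi$, effects
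$K^i(x)$ on player $i$'s space for $x\in H^n$, and for every $j\in[n]$ effects
$M^{i,j}_a(x)$ with $\sum_{a\in A}M^{i,j}_a(x)=K^i(x)$. For $q\in\cQ$ and $a\in A^3$, let
\[
 p_j(q,a)=\E\Big[\big\langle\psi,\ \textstyle\bigotimes_iM^{i,j}_{a_i}(x_i)\,\psi\big\rangle\Big],
\]
where $(x_1,x_2,x_3)$ is uniform in $\cQ^n$ conditioned on its $j^{th}$ coordinate
being $q$.
\end{definition}

Write $\psi$ as in Fact~\ref{fact:normal}, fix $j$, and let
$\Gamma=\widehat H^{[n]\setminus\{j\}}$. An \textdef{edge} from $v$ to $u$ is a triple
$e=(v,u,\gamma)\in V\times V\times\Gamma$. Its reverse is $\bar e=(u,v,-\gamma)$, and
consecutive edges are multiplied by $(v,u,\gamma)(u,w,\gamma')=(v,w,\gamma+\gamma')$. The
edges $(v,v,0)$ are \textdef{trivial}. \textdef{Full edges} are defined in the same
way with $\gamma\in\widehat H^n$, so they do not depend on $j$. Once $j$ is fixed, we
write a full edge as $(e,\chi)$, where $e$ is an edge and $\chi\in\widehat H$ is the
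$j^{th}$ entry.

\begin{definition}
A set of edges, or of full edges, is \textdef{$D$-bounded} if it is closed under
reversal, at most $D$ of its members leave any $v\in V$, and $\pi_u\le D\pi_v$
whenever a member goes from $v$ to $u$.
\end{definition}

If $R$ is $D$-bounded, then the set $RR$ of products of two of its members is
$D^2$-bounded.

Write an input as $x=(h,y)$, where $h$ is its $j^{th}$ entry. For an operator $X$ of
player $i$, let $X_{uv}:\cH_{i,v}\to\cH_{i,u}$ be the corresponding block. For edges
and full edges respectively, define
\[
 \widehat M^i_{h,a}(v,u,\gamma)=\E_y\big[\overline{\gamma(y)}\,M^{i,j}_a(h,y)_{uv}\big],
 \qquad
 \widehat K^i(v,u,\gamma)=\E_x\big[\overline{\gamma(x)}\,K^i(x)_{uv}\big].
\]
Reversing an edge replaces its coefficient by the adjoint. By Parseval's identity,
\begin{equation}\label{eq:parseval}
 \sum_{e\text{ leaving }v}\widehat M^i_{h,a}(e)^\dagger\widehat M^i_{h,a}(e)
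 =\E_y\big[(M^{i,j}_a(h,y)^2)_{vv}\big]\le1,
\end{equation}
and the same bound holds for $\widehat K^i$. Fourier inversion in coordinate $j$ gives
\begin{equation}\label{eq:key}
 \sum_a\widehat M^i_{h,a}(e)=\sum_{\chi\in\widehat H}\chi(h)\,\widehat K^i(e,\chi).
\end{equation}
The average of $\gamma_1(y_1)\gamma_2(y_2)\gamma_3(y_3)$ over $y_1+y_2+y_3=0$ is $1$ if
the three characters are equal, and $0$ otherwise. Hence
\[
 p_j(q,a)=\sum_eT_{q,a}(e),\qquad
 T_{q,a}(e)=\sqrt{\pi_u\pi_v}\,
 \big\langle\varphi_u,\ \textstyle\bigotimes_i\widehat M^i_{q_i,a_i}(e)\,\varphi_v\big\rangle
 \quad\text{for }e=(v,u,\gamma).
\]

\begin{lemma}\label{lemma:sparse}
There are constants $D_0\le D_1\le\cdots$ and $\epsilon_m\to0$ such that for every
instance and every $j$ there are sets of edges $R_0\subseteq R_1\subseteq\cdots$ with
the following properties:
\begin{itemize}
\item $R_0$ is the set of trivial edges, $R_m$ is $D_m$-bounded, and
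$R_mR_m\subseteq R_{m+1}$.
\item $\sum_{e\notin R_m}|T_{q,a}(e)|\le\epsilon_m$ for all $q$, $a$ and $m\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
For $e$ leaving $v$, let $f_{h,a}(e)=\|\widehat M^2_{h,a}(e)\varphi_v\|$. Let $R'_m$
consist of the edges $e=(v,u,\gamma)$ such that $m^{-6}\le\pi_u/\pi_v\le m^6$ and, for
some $(h,a)$, both $f_{h,a}(e)$ and $f_{h,a}(\bar e)$ are at least $1/m$. By
\eqref{eq:parseval}, at most $|H||A|m^2$ such edges leave any $v$. Setting
$R_m=R_{m-1}R_{m-1}\cup R'_m$ gives the first property.

Fix $q$ and $a$, and write $f=f_{q_2,a_2}$. For $e$ leaving $v$, let $\alpha(e)$ be as
in Corollary~\ref{cor:light}, for the fiber $\varphi_v$ and the maps
$\widehat M^i_{q_i,a_i}(e)$. By Fact~\ref{fact:schwarz},
\[
 |T_{q,a}(e)|\le\sqrt{\pi_v\alpha(e)}\cdot\sqrt{\pi_u\alpha(\bar e)}.
\]
By Cauchy--Schwarz and Corollary~\ref{cor:light}, the edges with $f(e)<1/m$
contribute at most $\sqrt{\zeta(1/m)}$ in total. So do the edges with $f(\bar e)<1/m$.

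Every other edge outside $R'_m$ violates the condition on $\pi_u/\pi_v$. At most
$m^2$ of them leave any $v$, and $|T_{q,a}(e)|\le\sqrt{\pi_u\pi_v}$. So those with
$\pi_u<m^{-6}\pi_v$ contribute at most $\sum_vm^2\cdot m^{-3}\pi_v=1/m$. The rest are
their reverses. We may take $\epsilon_m=2\sqrt{\zeta(1/m)}+2/m$.
\end{proof}

We view $R_m$ as a graph on the set of \textdef{points} $Z=V\times\Gamma$. The edge
from $z=(v,k)$ to $z'=(u,k')$ is $(v,u,k'-k)$, and $B_m(z)$ is the set of $z'$ for
which this edge lies in $R_m$. If $z'\in B_m(z)$, then $z\in B_m(z')$ and
$B_m(z')\subseteq B_{m+1}(z)$. We call $v$ the \textdef{label} of $z$, and give $z$ the
measure $\pi(z)=\pi_v/|\Gamma|$. Since $R_m$ is $D_m$-bounded, every $S\subseteq Z$
satisfies
\begin{equation}\label{eq:neighbors}
 \pi\{z:\ B_m(z)\cap S\ne\emptyset\}\le D_m^2\,\pi(S).
\end{equation}

\section{Local Consistency of Phases}

In this section we choose the coordinate $j$. The large coefficients of the
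operators $K^i$ will impose equations on a function $\theta:Z\to\widehat H$, and we
want these equations to be solvable on most balls.

\begin{definition}
Let $L$ be a set of full edges that is closed under reversal and contains the
trivial ones. We call $\chi$ an \textdef{offset} from $z$ to $z'$ if $(e,\chi)\in L$,
where $e$ is the edge from $z$ to $z'$. A set $B\subseteq Z$ is \textdef{coherent} if
for all $z,z',z''\in B$:
\begin{itemize}
\item there is at most one offset from $z$ to $z'$, and
\item if $\chi$ is an offset from $z$ to $z'$ and $\chi'$ is an offset from $z'$ to
$z''$, then $\chi+\chi'$ is an offset from $z$ to $z''$.
\end{itemize}
For coherent $B$, let $\Theta(B)$ be the set of functions $\theta:B\to\widehat H$ such
that $\theta(z')-\theta(z)=\chi$ whenever $z,z'\in B$ and $\chi$ is an offset from $z$ to
$z'$.
\end{definition}

On a coherent set, having an offset is an equivalence relation, and a member of
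$\Theta(B)$ is specified by an arbitrary value at one representative of each class.
A subset $B'\subseteq B$ is also coherent. By choosing representatives in $B'$
whenever possible, we see that the uniform distribution on $\Theta(B)$ restricts to
the uniform distribution on $\Theta(B')$.

Let $F$ be a function of $\theta\in\widehat H^Z$. If the set $B$ of points on which $F$
depends is coherent, let $\pE F$ be the average of $F$ over $\Theta(B)$. Otherwise let
$\pE F=0$. The previous paragraph gives the following.

\begin{fact}\label{fact:pseudo}
We have $|\pE F|\le\max|F|$, and $\pE F\ge0$ if $F\ge0$. For each coherent $B$, the map
$\pE$ is linear on the functions that depend only on $\theta|_B$.
\end{fact}

\begin{lemma}\label{lemma:coherent}
Consider a sequence of instances, each with a set $J$ of coordinates, where
$|J|\to\infty$. For each instance one can choose $j\in J$, a set $L$ of full edges, and
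an integer $t$, with $t\to\infty$, such that the following holds. For every fixed $m$,
all points $z=(v,k)$ outside a set of measure $o(1)$ satisfy:
\begin{enumerate}
\item $B_m(z)$ is coherent.
\item If $z'\in B_m(z)$, if $e$ is the edge from $z$ to $z'$, and if
$\|\widehat K^i(e,\chi)\varphi_v\|\ge1/t$ for some $i$, then $\chi$ is an offset from $z$
to $z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first build sets of full edges without reference to $j$. Call a full edge
$(v,u,\gamma)$ \emph{$t$-heavy} if $1/t\le\pi_u/\pi_v\le t$ and
$\|\widehat K^i(v,u,\gamma)\varphi_v\|\ge1/t$ for some $i$. At most $3t^2$ of these leave
any $v$, so the sum of $\pi_u$ over all of them is at most $3t^3$. Let $V_t$ be the set
of labels at which more than $t^5$ of them end. Then $\pi(V_t)\le3/t^2$.

Let $L'_t$ consist of the $t$-heavy full edges that end outside $V_t$, together with
their reverses. Let $L_0$ be the set of trivial full edges, and let
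\[
 L_t=L_{t-1}L_{t-1}L_{t-1}\cup L'_t .
\]
These sets increase with $t$, and $L_t$ is $D'_t$-bounded for a constant $D'_t$.

Next we choose $j$. Let $T\to\infty$ slowly enough that $D'_{2T+1}=o(|J|)$. Call $v$
\emph{bad for $j$} if $L_{2T+1}$ contains a loop $(v,v,\gamma)$ in which $\gamma$ is nonzero
in coordinate $j$ and zero elsewhere. Each $v$ is bad for at most $D'_{2T+1}$
coordinates. So there is $j\in J$ for which the bad labels have measure $o(1)$. This
choice determines the sets $R_m$.

Finally we choose $t$. Let $m_*\to\infty$ slowly enough that $D_{m_*}=o(T)$. Call an
edge $e$ \emph{$t$-unstable} if some $(e,\chi)$ lies in $L_{t+1}$ but no $(e,\chi)$ lies in
$L_t$. Call a label $t$-unstable if a $t$-unstable edge of $R_{m_*}$ leaves it. Each edge
is unstable for at most one $t$, so each label is unstable for at most $D_{m_*}$
values of $t$. Choose $t\in[T,2T]$ for which the unstable labels have measure $o(1)$,
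and put $L=L_t$.

Fix $m$. Eventually $m+1\le m_*$ and $D_m\le t$. By \eqref{eq:neighbors}, for all $z$
outside a set of measure $o(1)$, no label in $B_m(z)$ is bad, unstable, or in $V_t$.
Fix such a $z$.

Two different offsets between the same two points of $B_m(z)$ would give a loop in
$L_tL_t$ showing that a label is bad. So offsets are unique. Now let
$z_1,z_2,z_3\in B_m(z)$, with offsets $\chi$ from $z_1$ to $z_2$ and $\chi'$ from $z_2$ to
$z_3$. The edge $e$ from $z_1$ to $z_3$ lies in $R_{m+1}$, and $(e,\chi+\chi')\in L_{t+1}$.
Since $e$ is not unstable, $(e,\chi'')\in L_t$ for some $\chi''$. Going around the
triangle gives a loop in $L_tL_tL_t$ whose character is $\chi+\chi'-\chi''$ in coordinate
$j$ and zero elsewhere. Hence $\chi''=\chi+\chi'$, which proves the first property.

A full edge $(e,\chi)$ as in the second property is $t$-heavy, because $D_m\le t$. It
ends outside $V_t$, so it lies in $L'_t\subseteq L$.
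\end{proof}

\section{Conditioning Preserves Hardness}

\begin{proposition}\label{prop:embedding}
For every $\delta>0$ there is a constant $C_\delta$ such that in every instance, all
but at most $C_\delta$ coordinates $j$ have the following property. There are $s\ge0$
and a commuting-operator correlation $c$ with
\[
 |p_j(q,a)-s\cdot c(q,a)|\le\delta\qquad\text{for all $q\in\cQ$ and $a\in A^3$.}
\]
\end{proposition}
\begin{proof}
If not, there is a sequence of instances in which the set $J$ of coordinates
without this property has size tending to infinity. Choose $j$, $L$ and $t$ by
Lemma~\ref{lemma:coherent}. All $o(1)$ terms refer to this sequence, and $\Lim$ denotes
its limit along a fixed nonprincipal ultrafilter. To reach a contradiction, it
suffices to show that $\Lim p_j$ is a nonnegative multiple of a commuting-operator
correlation.

For $z=(v,k)$, let $\cH_{i,z}$ be a copy of $\cH_{i,v}$. We give player $i$ the space
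$\bigoplus_{z\in Z}\cH_{i,z}$, and call the index $z$ the player's \emph{position}. Let
$\Psi_z$ be the vector $\sqrt{\pi(z)}\,\varphi_v$ with all three players at position $z$,
and let $\Psi=\sum_z\Psi_z$.

Let $\bM^i_{h,a}$ be the operator whose block from $z$ to $z'$ is $\widehat M^i_{h,a}(e)$,
where $e$ is the edge from $z$ to $z'$. The Fourier transform on $\Gamma$ turns it into
$\bigoplus_yM^{i,j}_a(h,y)$, so it is an effect. For $\theta\in\widehat H^Z$, let
$\bM^i_{h,a}(\theta)$ be obtained by multiplying the block from $z$ to $z'$ by
\[
 \big(\theta(z)-\theta(z')\big)(h).
\]
This is conjugation by a diagonal unitary, so $\bM^i_{h,a}(\theta)$ is also an effect.
Let $x^i_{h,a,m}(\theta)$ be obtained from $\bM^i_{h,a}(\theta)$ by keeping only the blocks
whose edge is in $R_m$. It is self-adjoint and has norm at most $D_m$.

Let $\mathfrak A$ be the unital $*$-algebra generated by self-adjoint symbols
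$x^i_{h,a,m}$, subject only to the relation that symbols with different $i$ commute.
Each $w\in\mathfrak A$ evaluates to an operator $w(\theta)$ on the tensor product of the
three spaces. By induction on the length of monomials, there are constants $r$ and
$C$, depending on $w$ but not on the instance, such that
\begin{equation}\label{eq:local}
 w(\theta)\Psi_z\text{ is supported on positions in }B_r(z)^3,
 \text{ depends only on }\theta|_{B_r(z)},
 \text{ and has norm}\le C\sqrt{\pi(z)}.
\end{equation}
Define
\[
 \tau(w)=\Lim\sum_{z\in Z}\pE\,\ip{\Psi}{w(\theta)\Psi_z}.
\]
The term for $z$ is $O(\pi(z))$, so the limit is finite and any set of points of
measure $o(1)$ can be ignored. By Lemma~\ref{lemma:coherent} and
Fact~\ref{fact:pseudo}, $\tau$ is linear. Also $\tau(1)=1$. When $i$, $h$ and $a$ are
fixed, we abbreviate $x^i_{h,a,m}$ to $x_m$.

\begin{claim}\label{claim:positive}
For every $w\in\mathfrak A$ we have $\tau(w^\dagger w)\ge0$. For all large $m$, the number
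$\tau(w^\dagger x_mw)$ does not depend on $m$ and lies in $[0,\tau(w^\dagger w)]$.
\end{claim}
\begin{proof}
Let $Y(\theta)$ be one of the effects $1$, $\bM^i_{h,a}(\theta)$ and $1-\bM^i_{h,a}(\theta)$,
and let $Y_m$ be $1$, $x_m$ or $1-x_m$ accordingly. Choose a player other than $i$, and
for $y\in Z$ let $P_y$ project onto that player being at position $y$. This projection
commutes with $Y(\theta)$. Put
\[
 F_{y,z,z'}(\theta)=\ip{P_yw(\theta)\Psi_{z'}}{Y(\theta)P_yw(\theta)\Psi_z}.
\]
By \eqref{eq:local}, this vanishes unless $z,z'\in B_r(y)$. In that case player $i$'s
position lies in $B_{r+1}(y)$ in both vectors. So $F_{y,z,z'}$ depends only on
$\theta|_{B_{r+1}(y)}$, is $O(\pi(y))$, and involves only blocks of $Y(\theta)$ whose edges
are in $R_{r+2}$. For $m\ge r+2$ we therefore have
\[
 \tau(w^\dagger Y_mw)
 =\Lim\sum_z\pE\sum_{y,z'}F_{y,z,z'}
 =\Lim\sum_{y,z,z'}\pE F_{y,z,z'}
 =\Lim\sum_y\pE\sum_{z,z'}F_{y,z,z'}.
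\]
The second equality uses linearity of $\pE$ when $B_{r+2}(z)$ is coherent, and the
third uses it when $B_{r+1}(y)$ is coherent. The other terms contribute $o(1)$, because
each $z$ and each $y$ occurs in boundedly many nonzero terms, and $\pi(z)$ and $\pi(y)$
are within a constant factor in each of them.

The last expression does not depend on $m$. It is nonnegative, since for every $\theta$
\[
 \sum_{z,z'}F_{y,z,z'}(\theta)=\ip{P_yw(\theta)\Psi}{Y(\theta)P_yw(\theta)\Psi}\ge0.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:bounded}
For every $w\in\mathfrak A$ we have $\sup_m\tau(w^\dagger x_m^2w)<\infty$.
\end{claim}
\begin{proof}
Each block column of $x_m(\theta)$ is part of a block column of an effect, so it has norm
at most $1$. By \eqref{eq:local},
$\|x_m(\theta)w(\theta)\Psi_z\|\le C\sqrt{D_r\pi(z)}$ for all $m$. Since $x_m(\theta)$ does not
move the other two players, these vectors for $z$ and $z'$ are orthogonal unless
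$z'\in B_{r+1}(z)$. So the term for $z$ in the definition of $\tau(w^\dagger x_m^2w)$ is
$O(\pi(z))$, with a constant that does not depend on $m$.
\end{proof}

We now apply the GNS construction. Give $\mathfrak A$ the semi-inner product
$\tau(w^\dagger w')$, let $\mathcal D$ be its quotient by the null vectors, and complete
$\mathcal D$ to a Hilbert space. The null vectors form a left ideal by
Cauchy--Schwarz, so the generators act on $\mathcal D$ as symmetric operators. Let
$\Omega\in\mathcal D$ be the class of $1$.

Fix $\xi\in\mathcal D$. The vectors $x_m\xi$ are bounded by Claim~\ref{claim:bounded}. By
Claim~\ref{claim:positive} and polarization, $\ip{\xi'}{x_m\xi}$ is eventually constant for
every $\xi'\in\mathcal D$. So $x_m\xi$ converges weakly. We call the limit $X^i_{h,a}\xi$.
Claim~\ref{claim:positive} gives $0\le\ip{\xi}{X^i_{h,a}\xi}\le\|\xi\|^2$, so $X^i_{h,a}$
extends to an effect on the completion.

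Let $X$ and $X'$ be two of these effects that belong to different players, with
corresponding generators $x_m$ and $x'_m$. For $\xi,\xi'\in\mathcal D$,
\[
 \ip{X\xi}{X'\xi'}=\lim_m\lim_{m'}\ip{x_m\xi}{x'_{m'}\xi'}
 =\lim_m\lim_{m'}\ip{x'_{m'}\xi}{x_m\xi'}=\ip{X'\xi}{X\xi'}.
\]
Hence $X$ and $X'$ commute.

\begin{claim}\label{claim:statistics}
For all $q\in\cQ$ and $a\in A^3$,
$\ip{\Omega}{X^1_{q_1,a_1}X^2_{q_2,a_2}X^3_{q_3,a_3}\Omega}=\Lim p_j(q,a)$.
\end{claim}
\begin{proof}
Replacing the operators by their weak approximations one at a time, starting from the
right, shows that the left side equals
\[
 \lim_{m_3}\lim_{m_2}\lim_{m_1}\,
 \tau\big(x^1_{q_1,a_1,m_1}\,x^2_{q_2,a_2,m_2}\,x^3_{q_3,a_3,m_3}\big).
\]
In the definition of $\tau$, a nonzero contribution requires all three players to move
from $z$ to the same point $z'$. Their phases then multiply to
$(\theta(z)-\theta(z'))(q_1+q_2+q_3)=1$. So the sum over $z$ is exactly
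$\sum_{e\in R_m}T_{q,a}(e)$, where $m=\min_im_i$. By Lemma~\ref{lemma:sparse} this is within
$\epsilon_m$ of $p_j(q,a)$.
\end{proof}

\begin{claim}\label{claim:normalization}
For each $i$, the vector $\sum_aX^i_{h,a}\Omega$ does not depend on $h$.
\end{claim}
\begin{proof}
Fix $h$ and $m$, and let $\Delta=\sum_a(x^i_{h,a,m}-x^i_{0,a,m})$. It suffices to show that
$\tau(\Delta^2)=0$, since then $\Delta\Omega=0$ and we can take the weak limit in $m$.

The operator $\Delta(\theta)$ does not move the other two players. So for $z=(v,k)$, by
\eqref{eq:key},
\[
 \ip{\Psi}{\Delta(\theta)^2\Psi_z}=\|\Delta(\theta)\Psi_z\|^2
 =\pi(z)\sum_{z'\in B_m(z)}
 \Big\|\sum_{\chi\in\widehat H}\Big[\big(\chi+\theta(z)-\theta(z')\big)(h)-1\Big]
 \widehat K^i(e,\chi)\varphi_v\Big\|^2,
\]
where $e$ is the edge from $z$ to $z'$. Suppose that $z$ has the two properties in
Lemma~\ref{lemma:coherent}, and that $\theta\in\Theta(B_m(z))$. If
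$\|\widehat K^i(e,\chi)\varphi_v\|\ge1/t$, then $\theta(z')-\theta(z)=\chi$ and the bracket
vanishes. So the whole expression is at most $\pi(z)\cdot D_m\cdot(2|H|/t)^2$. The remaining
points have measure $o(1)$, and $t\to\infty$. Hence $\tau(\Delta^2)=0$.
\end{proof}

By Claims~\ref{claim:statistics} and~\ref{claim:normalization} and
Lemma~\ref{lemma:normalize}, $\Lim p_j$ is a nonnegative multiple of a commuting-operator
correlation. In some instance $p_j$ is within $\delta$ of this limit, which contradicts
$j\in J$.
\end{proof}

\section{Proof of Main Theorem}

\begin{theorem}\label{thm:main}
Let $\cG=(H,A,\mu,W)$ be a GHZ-supported game, let $\sigma$ be a source, and let
$\epsilon>0$. The supremum, over all strategies for $\cG^n$ that use a $\sigma$-state, of
the probability of winning at least $(\vco(\cG)+\epsilon)n$ coordinates tends to $0$ as
$n\to\infty$. In particular, if $\vco(\cG)<1$, then the supremum of the probability of
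winning all coordinates tends to $0$.
\end{theorem}
\begin{proof}
Write $\omega=\vco(\cG)$. For a function $p$ on $\cQ\times A^3$, let
\[
 \Lambda(p)=\sum_{q,a}\mu(q)\,p(q,a)\,\big(W(q,a)-\omega\big).
\]
Then $\Lambda\le0$ on nonnegative multiples of commuting-operator correlations, and
$\Lambda(p_j)\le1$ in every instance. By Proposition~\ref{prop:embedding}, every instance
on at most $n$ coordinates satisfies
\begin{equation}\label{eq:average}
 \frac1n\sum_j\Lambda(p_j)\le\eta(n),\qquad\text{where}\qquad
 \eta(n)=\inf_{\delta>0}\Big(\frac{C_\delta}{n}+\delta|A|^3\Big)\longrightarrow0.
\end{equation}

Fix a strategy that uses a $\sigma$-state. Fix also a set $S\subseteq[n]$, questions
$q_S$ and answers $a_S$ for the coordinates in $S$, and let $\mathcal E$ be the event that
the players answer $a_S$ there. In the rest of this proof we condition on $q_S$.

Write $\mu=\beta U+(1-\beta)\mu'$, where $U$ is uniform on $\cQ$, $\mu'$ is a distribution,
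and $0<\beta<1$. We sample the questions outside $S$ by placing each coordinate in a set
$I$ independently with probability $\beta$, and then using $U$ on $I$ and $\mu'$ elsewhere.
Fixing $I$ and the questions outside $I$ gives an instance on the coordinates $I$. In it,
$K^i(x)$ is the effect for player $i$ giving their part of $a_S$, and $M^{i,j}_a(x)$ is the
effect for doing so and also answering $a$ in coordinate $j$.

Given $j\in I$ and the question in coordinate $j$, the other questions outside $S$ are
still independent with distribution $\mu$. Hence
\[
 \E\big[\Lambda(p_j)\ \big|\ j\in I\big]
 =\Pr[\mathcal E\wedge\WIN_j\mid q_S]-\omega\Pr[\mathcal E\mid q_S].
\]
Multiplying by $\beta=\Pr[j\in I]$, summing over $j\notin S$, and using
\eqref{eq:average}, we get
\begin{equation}\label{eq:criterion}
 \frac1n\sum_{j\notin S}\Big(\Pr[\mathcal E\wedge\WIN_j\mid q_S]-\omega\Pr[\mathcal E\mid q_S]\Big)\le\kappa
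\end{equation}
with $\kappa=\eta(n)/\beta$. By Lemma~\ref{lemma:criterion} below, the limit superior of
the quantity in the theorem is at most $(\omega/(\omega+\epsilon))^\ell$ for every $\ell$. So
it is $0$.
\end{proof}

\begin{lemma}[Concentration Criterion]\label{lemma:criterion}
Let $\omega\in[0,1]$ and $\kappa\ge0$, and suppose that a strategy for $\cG^n$ satisfies
\eqref{eq:criterion} for all $S$, $q_S$ and $a_S$. Let $F$ be the fraction of coordinates
that it wins. Then for every integer $\ell\ge1$,
\[
 \Pr[F\ge\omega+\epsilon]\le
 \frac{\omega^\ell+\ell\big(|A|^{3\ell}\kappa+\ell/n\big)}{(\omega+\epsilon)^\ell}.
\]
\end{lemma}
\begin{proof}
Let $\WIN_S$ be the event that all coordinates in $S$ are won. Sum \eqref{eq:criterion}
over the at most $|A|^{3|S|}$ answers $a_S$ that win on $q_S$, and average over $q_S$. The
terms with $j\in S$ add at most $|S|/n$, so
\[
 \frac1n\sum_{j\in[n]}\Pr[\WIN_S\wedge\WIN_j]\le\omega\Pr[\WIN_S]+|A|^{3|S|}\kappa+\frac{|S|}n .
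\]
Let $S$ be the set of values of $b$ independent uniform coordinates. The average of
$\Pr[\WIN_S]$ is then $\E[F^b]$, and we obtain
\[
 \E[F^{b+1}]\le\omega\E[F^b]+|A|^{3b}\kappa+b/n .
\]
Iterate this for $b=0,\ldots,\ell-1$ and apply Markov's inequality to $F^\ell$.
\end{proof}

\appendix

\section{Standard Inequalities}\label{sec:standard}

\begin{fact}[Kadison's Inequality~\cite{Kad52}]
If $T$ is a positive unital map and $X$ is self-adjoint, then $T(X^2)\ge T(X)^2$.
\end{fact}

The next fact follows from the polar decomposition and Cauchy--Schwarz.

\begin{fact}\label{fact:schwarz}
For every linear map $X$ and vectors $\xi,\xi'$,
$|\ip{\xi'}{X\xi}|^2\le\ip{\xi}{|X|\xi}\cdot\ip{\xi'}{|X^\dagger|\xi'}$.
\end{fact}

\begin{fact}[Douglas Factorization~\cite{Dou66}]\label{fact:douglas}
If $0\le Y\le K$ are bounded operators, there is a unique operator $N$ between $0$ and the
support projection of $K$ with $Y=K^{1/2}NK^{1/2}$. By uniqueness, $N$ lies in every von
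Neumann algebra that contains $Y$ and $K$.
\end{fact}

\begin{theorem}[Araki--Lieb--Thirring~\cite{Ara90}]\label{thm:alt}
For positive semidefinite matrices $X,Y$ and $r\ge1$,
$\Tr(Y^{1/2}XY^{1/2})^r\le\Tr(Y^{r/2}X^rY^{r/2})$.
\end{theorem}

\begin{theorem}[{Hypercontractivity~\cite[Chapter 10]{OD14}}]\label{thm:bonami}
Let $f$ be a real multilinear polynomial of degree at most $d$ in independent random
variables, each of which takes each of its values with probability at least $1/3$. Then
$\E[f^4]^{1/4}\le3^d\,\E[f^2]^{1/2}$.
\end{theorem}

\section{Bound on the Low-Degree Part of an Effect}

We use the decomposition $E=\sum_SE_S$ from the proof of Lemma~\ref{lemma:agreement}.

\begin{lemma}\label{lemma:level}
For every finite list of invertible density matrices there is a constant $C$ with the
following property. If $\rho=\bigotimes_t\rho_t$ with each $\rho_t$ in the list, and $E$ is an
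effect of mean $p$, then $\|E^{\le d}\|_\rho\le C^dp^{3/4}$ for all $d$.
\end{lemma}
\begin{proof}
Let $F=E^{\le d}$, which is self-adjoint. By H\"older's inequality for Schatten norms,
\[
 \|F\|_\rho^2=\ip FE_\rho\le
 \big\|\rho^{1/8}F\rho^{1/8}\big\|_4\cdot\big\|\rho^{3/8}E\rho^{3/8}\big\|_{4/3}.
\]
By Theorem~\ref{thm:alt},
\[
 \big\|\rho^{3/8}E\rho^{3/8}\big\|_{4/3}^{4/3}=\Tr\big(E^{1/2}\rho^{3/4}E^{1/2}\big)^{4/3}
 \le\Tr(\rho E^{4/3})\le p .
\]
It remains to show that $\|\rho^{1/8}F\rho^{1/8}\|_4\le C^d\|F\|_\rho$.

For each matrix in the list, fix a basis of self-adjoint operators that contains the
identity and is orthonormal for its inner product. Let $b$ bound the sizes of these bases.
Expand $F$ in the product basis, and let $c_S$ be the sum of the absolute values of the
coefficients of $F_S$. Then $\sum_Sc_S^2\le b^d\|F\|_\rho^2$.

Now expand $\|\rho^{1/8}F\rho^{1/8}\|_4^4=\Tr(\rho^{1/4}F)^4$. Each term is a product of four
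coefficients and, for each $t$, a factor
$\Tr(\rho_t^{1/4}B_1\rho_t^{1/4}B_2\rho_t^{1/4}B_3\rho_t^{1/4}B_4)$ with basis elements
$B_1,\ldots,B_4$. This factor is $1$ if all four are the identity, and $0$ if exactly three
are. In every case its absolute value is at most some constant $C_0\ge1$.

Let $y_t$ be independent random variables, equal to $2C_0$ with probability $1/3$ and to
$-C_0$ otherwise. They have mean $0$, and their second, third and fourth moments are all at
least $C_0$. Put $f=\sum_Sc_S\prod_{t\in S}y_t$. Comparing term by term gives
$\Tr(\rho^{1/4}F)^4\le\E[f^4]$. By Theorem~\ref{thm:bonami},
\[
 \big\|\rho^{1/8}F\rho^{1/8}\big\|_4\le3^d\,\E[f^2]^{1/2}\le3^d(2C_0^2b)^{d/2}\|F\|_\rho.\qedhere
\]
\end{proof}

\end{document}
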